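# The exact range of the first derivatives of a bounded heat flow under nonnegative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^n$ be complete with $\mathrm{Ric}\ge0$. We show that the space and time derivatives of the logarithm of its heat kernel are, jointly, conditional expectations of their Euclidean counterparts. This determines exactly which triples $(u,\nabla u,\partial_tu)$ can occur for a solution of the heat equation with given bounds. The result contains the gradient estimates of Hu–Qian, Hamilton, Li–Yau and Bakry–Ledoux, and is strictly stronger than all of them together. It also gives optimal bounds on $\partial_tu$, the optimal Harnack inequality for bounded solutions, and a rigidity theorem.

## 1. Introduction

Throughout, $M$ is a complete connected $n$-dimensional Riemannian manifold without boundary, with Ricci curvature bounded below. Let $P_t=e^{t\Delta/2}$, with kernel $p_t(x,y)$. We write $u=P_tf$ for a bounded Borel function $f$, so that $\Delta u=2\partial_tu$.

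### 1.1 Previously known results

Assume $\mathrm{Ric}\ge0$. Hu and Qian [HQ, Theorems 1.1 and 1.4] proved that for $f>0$
$$t|\nabla\log u|^2\le4\|\log f\|_\infty, \tag{1}$$
$$-\Delta\log f\le \frac n{t_0}\quad\Longrightarrow\quad|\nabla\log u|^2-2\partial_t\log u\le\frac n{t_0+t}. \tag{2}$$
The case $t_0=0$ of (2) is the Li–Yau inequality [LY]. It says that
$$\Lambda:=n-t\big(|\nabla\log u|^2-2\partial_t\log u\big)\ge0.$$

Now normalize so that $0\le f\le1$. Hamilton's estimate $t|\nabla\log u|^2\le2\log(1/u)$ [Ha] implies (1). The strongest refinements known to me are due to Bakry and Ledoux. The first is the reverse isoperimetric inequality ([BL96]; see [BGL, Proposition 2.1]), which gives
$$\sqrt t\,|\nabla u|\le I(u),\qquad I=\Phi'\circ\Phi^{-1}, \tag{3}$$
where $\Phi$ is the standard normal distribution function. The second is the dimensional reverse logarithmic Sobolev inequality [BL06]. It unifies the Hamilton and Li–Yau estimates, and gives
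$$t|\nabla\log u|^2+\Lambda-n-n\log(\Lambda/n)\le2\log(1/u). \tag{4}$$
Inequality (3) is optimal for the gradient alone, but says nothing about $\partial_tu$. Inequality (4) involves $\partial_tu$, but is never attained when $0<u<1$.

For nonzero curvature bounds, see [BG], [BBG] and [CW]. In recent work on Ricci flow, Koirala [Ko] compares a single directional derivative of the logarithm of the heat kernel with a one-dimensional Gaussian in convex order. The second moments of $\nabla\log p_t$ are studied in [CK] and [Ge].

### 1.2 New results

Let $G$ be a standard Gaussian vector in $\mathbb R^n$, with law $\gamma$. Identify $T_xM$ with $\mathbb R^n$ by an orthonormal frame, and put
$$J_tw=(w,\ \sqrt t\,\nabla w,\ t\Delta w),\qquad H(z)=(1,\ z,\ |z|^2-n).$$
On $\mathbb R^n$, differentiating the Gaussian kernel gives
$$J_tP_tf(x)=\mathbb E\big[f(x+\sqrt t\,G)H(G)\big]. \tag{5}$$
Our main theorem is that a formula of the same shape holds on $M$.

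**Theorem 1.** *Let $\mathrm{Ric}\ge0$, $t>0$ and $x\in M$. There is a coupling of $Y\sim p_t(x,y)\,dy$ and $G\sim\gamma$ such that, for every bounded Borel $f$,*
$$J_tP_tf(x)=\mathbb E\big[f(Y)H(G)\big]. \tag{6}$$
*In particular,*
$$\sqrt t\,\nabla_x\log p_t(x,Y)=\mathbb E[G\mid Y],\qquad n+t\Delta_x\log p_t(x,Y)=\mathbb E\big[\,|G-\mathbb E[G\mid Y]|^2\,\big|\,Y\big].$$

Thus one Markov operator, $f\mapsto\mathbb E[f(Y)\mid \sqrt t\,G=\cdot\,]$, turns every bounded solution on $M$ into a solution on $\mathbb R^n$ with the same value, gradient and time derivative at the chosen point.

Define the compact convex set
$$\mathcal K_n=\big\{\mathbb E[g(G)H(G)]:0\le g\le1\big\}\subset\mathbb R^{n+2}.$$
For $0<m<1$ and $|p|<I(m)$, there is a unique ball $D=D(m,p)$ with $\gamma(D)=m$ and $\int_Dz\,d\gamma=p$ (see §4). For $|p|=I(m)$, let $D(m,p)$ be the half-space with these properties. Put
$$\Lambda_n(m,p)=\mathbb E\big[\,|G-p/m|^2\ \big|\ G\in D(m,p)\big]>0 .$$

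**Theorem 2 (exact range and rigidity).** *Let $\mathrm{Ric}\ge0$ and $0\le f\le1$.*

*(a) For all $t>0$ and $x\in M$, $J_tP_tf(x)\in\mathcal K_n$. Every point of $\mathcal K_n$ occurs on $\mathbb R^n$.*

*(b) If $0<u<1$, then (3) holds and*
$$t\big(|\nabla\log u|^2-2\partial_t\log u\big)\le n-\Lambda_n\big(u,\sqrt t\,\nabla u\big). \tag{7}$$
*Inequality (3), together with (7) for $u$ and for $1-u$, is equivalent to the inclusion in (a).*

*(c) Suppose (7) is an equality at one point at which (3) is strict. Then $M$ is isometric to $\mathbb R^n$, and $f$ is a.e. the indicator of a ball.*

By (a), no better inequality between $t,u,\nabla u,\partial_tu$ holds in this class. Part (i) of the next corollary is the optimal space-time form of (1), under the same hypothesis.

**Corollary 3.** *Let $\mathrm{Ric}\ge0$. The following bounds hold, and each is attained on $\mathbb R^n$.*

*(i) Let $\ell=\|\log f\|_\infty<\infty$. For $(v,\alpha)\in\mathbb R^n\times\mathbb R$ put $Q=v\cdot G+\alpha(|G|^2-n)$. Let $\lambda$ be the unique root of $e^{2\ell}\,\mathbb E(Q-\lambda)_+=\mathbb E(\lambda-Q)_+$. Then*
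$$\sqrt t\;v\cdot\nabla\log u+2\alpha t\,\partial_t\log u\le \lambda.$$

*(ii) Let $F_n$ be the distribution function of $|G|^2$, and put $I_n(m)=qF_n'(q)$ with $q=F_n^{-1}(m)$. If $0\le f\le1$ and $0<u<1$, then*
$$-I_n(u)\le t\,\partial_tu\le I_n(1-u).$$
*For $n=2$ this reads $(1-u)\log(1-u)\le t\,\partial_tu\le u\log(1/u)$.*

*(iii) For every bounded $f$,*
$$\|t\,\partial_tP_tf\|_\infty\le\frac{2\,(n/2e)^{n/2}}{\Gamma(n/2)}\,\|f\|_\infty.$$

Let $w_r(t,z)=\mathbb P(|z+\sqrt t\,G|<r)$. This is the Euclidean heat flow of the indicator of a ball of radius $r$.

**Theorem 4 (optimal Harnack inequality).** *Let $\mathrm{Ric}\ge0$, $0\le f\le1$, $0<s<t$ and $x,y\in M$. Let $e\in\mathbb R^n$ have length $d(x,y)/(t-s)$. Then for every $r>0$,*
$$u(s,x)\ge w_r(s,se)\quad\Longrightarrow\quad u(t,y)\ge w_r(t,te).$$

The points $se$ and $te$ are at distance $d(x,y)$. So the bound is attained on $\mathbb R^n$ for all times, all distances, and every value of $u(s,x)$ in $(0,1)$. Applying it to $\varepsilon u$ and letting $\varepsilon\to0$ gives the Li–Yau Harnack inequality.

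The next theorem is the exact counterpart of (2) for bounded solutions.

**Theorem 5.** *Let $\mathrm{Ric}\ge0$ and $t_0>0$. Let $f$ be smooth with $J_{t_0}f\in\mathcal K_n$ everywhere. Then $J_{t_0+t}P_tf\in\mathcal K_n$ everywhere, for all $t>0$.*

Theorem 1 extends to every Ricci lower bound.

**Theorem 6.** *Let $\mathrm{Ric}\ge K$ with $K\in\mathbb R$, and let $t>0$ and $x\in M$. Let $\sigma\in C[0,t]$ satisfy $\int_0^t\sigma^2=1$, and let $a,b$ solve*
$$b'=\tfrac K2b+\sigma,\qquad a'=2b\sigma \tag{8}$$
*with $a(0)=b(0)=0$. There is a coupling of $Y\sim p_t(x,y)\,dy$ and $G\sim\gamma$ such that, for every bounded Borel $f$,*
$$\big(u,\ b(t)\nabla u,\ a(t)\Delta u\big)(t,x)=\mathbb E[f(Y)H(G)].$$

Under the hypotheses of Hamilton's matrix Harnack inequality [Ha], it extends to the full Hessian.

**Theorem 7.** *Let $M$ be closed, with nonnegative sectional curvature and parallel Ricci tensor. Then the coupling in Theorem 1 can be chosen so that, in addition,*
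$$t\nabla^2P_tf(x)=\mathbb E\big[f(Y)(G\otimes G-\mathrm{Id})\big].$$

**Scope.** The purely spatial scalar statements, namely (3) and the case $\alpha=0$ of Corollary 3(i), already follow from [BL96]. To my knowledge, the joint space-time comparison is new, as are the optimal space-time inequalities and the rigidity derived from it. I do not claim that Theorem 6 is optimal for $K\ne0$, and I do not treat the subelliptic operators of [HQ].

## 2. Two martingale lemmas

Assume $\mathrm{Ric}\ge K$. We use the following standard facts [Hs, Wa].

- Brownian motion on $M$ does not explode, and $p_t>0$.
- Call $f$ *regular* if it is smooth and $f,\nabla f,\Delta f$ are bounded. For regular $f$, the solution $u$ is smooth on $[0,\infty)\times M$, with $|\nabla u|\le e^{-Kt/2}\|\nabla f\|_\infty$ and $\Delta u=P_t\Delta f$.

Fix $T>0$ and $x\in M$. Let $X$ be Brownian motion from $x$, constructed by stochastic development of an $\mathbb R^n$-valued Brownian motion $B$. Let $(\mathcal F_s)$ be the filtration of $B$, and let $U_s:\mathbb R^n\to T_{X_s}M$ be the parallel frame. The matrices
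$$\mathcal R_s=U_s^{-1}(\mathrm{Ric}-K)U_s$$
are symmetric, nonnegative, adapted and continuous in $s$.

Let $\sigma\in C[0,T]$. Given $(c,v,\alpha)\in\mathbb R\times\mathbb R^n\times\mathbb R$, define processes by $c_0=c$, $v_0=v$ and
$$dv_s=2\alpha\,\sigma(T-s)\,dB_s-\tfrac12\mathcal R_sv_s\,ds,\qquad dc_s=\sigma(T-s)\,v_s\cdot dB_s. \tag{9}$$
The first equation is linear with additive noise, so it can be solved pathwise.

Since $\mathcal R_s\ge0$, the drift of $|v_s|^2$ is at most $4n\alpha^2\sigma(T-s)^2$. Localization, Fatou's lemma and the Itô isometry therefore give
$$\sup_\zeta\ \mathbb E\big(|v_\zeta|^2+c_\zeta^2\big)<\infty, \tag{10}$$
where $\zeta$ ranges over stopping times bounded by $T$.

The first lemma is a derivative formula of the type introduced by Bismut [Bi]. Formulas of this type for $\Delta P_tf$ appear in [EL] and [CTW].

**Lemma 8.** *Let $f$ be regular, and let $a,b$ solve (8) on $[0,T]$ with arbitrary initial values. Put*
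$$m_s=u(T-s,X_s),\qquad Z_s=U_s^{-1}\nabla u(T-s,X_s),\qquad L_s=\Delta u(T-s,X_s).$$
*Then*
$$W_s=c_sm_s+b(T-s)\,v_s\cdot Z_s+\alpha\,a(T-s)L_s$$
*is a martingale on $[0,T]$.*

*Proof.* Let $\Gamma_s$ be the matrix of $\nabla^2u(T-s,X_s)$ in the frame $U_s$, so that $\operatorname{tr}\Gamma_s=L_s$. Itô's formula and the Bochner identity $\Delta\nabla u-\nabla\Delta u=\mathrm{Ric}(\nabla u)$ give
$$dm=Z\cdot dB,\qquad dZ=\Gamma\,dB+\tfrac12(\mathcal R+K)Z\,ds. \tag{11}$$
Also $L$ is a local martingale, because $\Delta u$ solves the heat equation.

With $a,b,\sigma$ evaluated at $T-s$, the three terms of $W$ have drifts
$$\sigma\,v\cdot Z,\qquad \big(-b'+\tfrac K2b\big)v\cdot Z+2\alpha b\sigma L,\qquad-\alpha a'L.$$
In the middle one, the two terms containing $\mathcal R$ have cancelled. The three drifts sum to zero by (8), so $W$ is a local martingale. It is a martingale by (10), since $m,Z,L$ are bounded. ∎

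The second lemma is the key step. It says that nonnegative curvature can only decrease the weights $c_T$ in convex order, jointly over all initial conditions.

Take $k$ initial conditions $(c^j,v^j,\alpha^j)$, and solve (9) for each with the same $B$. Let $\mathbf c_s$ and $\boldsymbol\alpha$ be the vectors in $\mathbb R^k$ with entries $c^j_s$ and $\alpha^j$. Let $V_s$ be the $k\times n$ matrix with rows $v_s^j$.

**Lemma 9.** *Let $\varphi:\mathbb R^k\to\mathbb R$ be convex and Lipschitz, and let $\tau_*\ge0$. Put*
$$h(\tau,\mathbf c,V)=\mathbb E\,\varphi\big(\mathbf c+\sqrt\tau\,VG+\tau(|G|^2-n)\boldsymbol\alpha\big),\qquad\tau_s=\tau_*+\int_0^{T-s}\sigma^2.$$
*Then $h(\tau_s,\mathbf c_s,V_s)$ is a supermartingale on $[0,T]$.*

*Proof.* Mollification approximates $\varphi$ uniformly by convex functions. So we may assume that $\varphi$ is smooth, with bounded derivatives of every positive order. We may also assume $\tau_*>0$, since $|h(\tau+\varepsilon,\mathbf c,V)-h(\tau,\mathbf c,V)|\le C(\sqrt\varepsilon\,|V|+\varepsilon)$. The function $h$ is smooth for $\tau>0$.

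Let $\mathcal A$ be the generator of the flat system
$$dV=2\boldsymbol\alpha\,dB^{\mathsf T},\qquad d\mathbf c=V\,dB.$$
At time $\tau$, the $\mathbf c$-component of its solution is $\mathbf c+VB_\tau+(|B_\tau|^2-n\tau)\boldsymbol\alpha$. Thus $h$ is the expectation of $\varphi$ along this diffusion, and it satisfies the Kolmogorov equation $\partial_\tau h=\mathcal Ah$.

By Itô's formula, the drift of $h(\tau_s,\mathbf c_s,V_s)$ is
$$\sigma^2(\mathcal A-\partial_\tau)h-\tfrac12D_Vh[V_s\mathcal R_s]=-\tfrac12D_Vh[V_s\mathcal R_s], \tag{12}$$
where $D_Vh[\cdot]$ is the directional derivative in $V$.

We claim that $D_Vh[V\mathcal R]\ge0$ for every symmetric matrix $\mathcal R\ge0$. By linearity it suffices to take $\mathcal R=ee^{\mathsf T}$ with $|e|=1$. Write $G=G'+\xi e$, where $G'\perp e$ and $\xi$ is a standard Gaussian variable independent of $G'$. The argument of $\varphi$ is then $y+y'$, where
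$$y=\mathbf c+\sqrt\tau\,VG'+\tau(|G'|^2+\xi^2-n)\boldsymbol\alpha,\qquad y'=\sqrt\tau\,\xi\,Ve.$$
The reflection $\xi\mapsto-\xi$ preserves the law of $G$, fixes $y$, and changes the sign of $y'$. Hence
$$D_Vh[Vee^{\mathsf T}]=\mathbb E\big[\nabla\varphi(y+y')\cdot y'\big]=\tfrac12\,\mathbb E\big[\big(\nabla\varphi(y+y')-\nabla\varphi(y-y')\big)\cdot y'\big].$$
This is nonnegative by convexity, which proves the claim.

So the process is a local supermartingale. It is a supermartingale by (10) and the bound $|h|\le C(1+|\mathbf c|+|V|)$. ∎

## 3. Proof of Theorems 1 and 6

We prove Theorem 6 with $T=t$. Since $a(0)=b(0)=0$, Lemma 8 gives, for $f\in C_c^\infty(M)$,
$$\big(c\,u+b(T)\,v\cdot\nabla u+\alpha\,a(T)\Delta u\big)(T,x)=\mathbb E[f(X_T)\,c_T]. \tag{13}$$

This extends to bounded Borel $f$. Choose uniformly bounded $f_j\in C_c^\infty(M)$ with $f_j\to f$ a.e. The right side converges by dominated convergence. The solutions $P_tf_j$ converge pointwise and boundedly. By interior parabolic estimates they converge in $C^2_{\rm loc}((0,\infty)\times M)$, so the left side converges too.

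The system (9) is linear in its initial data. Hence $c_T=c+(v,\alpha)\cdot S$ for a square-integrable, $\mathcal F_T$-measurable random vector $S\in\mathbb R^{n+1}$.

Apply Lemma 9 with $k=n+1$, $\tau_*=0$ and $c^j=0$, taking for $(v^j,\alpha^j)$ the standard basis of $\mathbb R^{n+1}$. Then $\mathbf c_T=S$, $\tau_0=1$ and $\tau_T=0$. We obtain
$$\mathbb E\,\varphi(S)\le\mathbb E\,\varphi\big(G,|G|^2-n\big)$$
for all Lipschitz convex $\varphi$. By monotone approximation this holds for all convex $\varphi$.

We now use Strassen's theorem [St]. It concerns probability measures $\mu,\nu$ on $\mathbb R^k$ with finite first moments such that $\int\varphi\,d\mu\le\int\varphi\,d\nu$ for all convex $\varphi$. It provides a Markov kernel $\pi$ with $\mu\pi=\nu$ such that $\pi(y,\cdot)$ has mean $y$ for $\mu$-a.e. $y$.

Let $\mu$ and $\nu$ be the laws of $S$ and of $(G,|G|^2-n)$. Enlarge the probability space and, conditionally on $\mathcal F_T$, sample a vector from $\pi(S,\cdot)$. This vector has law $\nu$, so it has the form $(G,|G|^2-n)$ with $G\sim\gamma$. By construction,
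$$\mathbb E[H(G)\mid\mathcal F_T]=(1,S).$$
With $Y=X_T$, formula (13) is now the assertion of Theorem 6.

For Theorem 1 take $K=0$ and $\sigma\equiv t^{-1/2}$, so that $b(t)=\sqrt t$ and $a(t)=t$. This gives (6). Taking $f\in C_c^\infty(M)$ in (6) and differentiating under the integral sign, we get
$$\sqrt t\,\frac{\nabla_xp_t}{p_t}(x,Y)=\mathbb E[G\mid Y],\qquad t\,\frac{\Delta_xp_t}{p_t}(x,Y)=\mathbb E[|G|^2\mid Y]-n.$$
The last formula in Theorem 1 follows from $\Delta\log p=\Delta p/p-|\nabla\log p|^2$. ∎

## 4. The optimal inequalities

Put $g(z)=\mathbb E[f(Y)\mid G=z]$. Then $g$ obeys the same bounds as $f$, and
$$J_tP_tf(x)=\mathbb E[g(G)H(G)]. \tag{14}$$
We repeatedly use the elementary Neyman–Pearson inequality. If $0\le g\le1$ and $q$ is a nonzero polynomial, then
$$\mathbb E[g(G)q(G)]\le\mathbb E[q(G)_+],\quad\text{with equality only if }g=1_{\{q>0\}}\text{ a.e.} \tag{15}$$
In particular, the support function of $\mathcal K_n$ is $\theta\mapsto\mathbb E(\theta\cdot H(G))_+$.

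### Proof of Theorem 2(a) and (b)

Part (a) follows from (14) and (5).

Let $(m,p,l)=\mathbb E[g(G)H(G)]$ with $0\le g\le 1$ and $0<m<1$. Choose a unit vector $e$ with $p=|p|e$. Inequality (15) with $q(z)=e\cdot z+\Phi^{-1}(m)$ gives $|p|\le I(m)$. Equality holds only if $g$ is the indicator of the half-space $D(m,p)$.

Suppose $|p|<I(m)$. For $\beta\ge0$, let $D_\beta$ be the ball with centre $\beta e$ and Gaussian measure $m$. Its first moment $\int_{D_\beta}z\,d\gamma$ is a multiple of $e$, depends continuously on $\beta$, and vanishes at $\beta=0$.

As $\beta\to\infty$, the difference between $\beta$ and the radius stays bounded, since otherwise the measure would approach $0$ or $1$. Hence $D_\beta$ converges to the half-space of measure $m$ with inner normal $e$, and its first moment tends to $I(m)e$. By the intermediate value theorem, a ball $D=D(m,p)$ exists.

Let $z_0$ and $r$ be the centre and radius of $D$. Apply (15) with $q(z)=r^2-|z-z_0|^2$. The functions $g$ and $1_D$ have the same mass and first moment, so
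$$l\ge l_-:=\mathbb E\big[1_D(G)(|G|^2-n)\big], \tag{16}$$
with equality only if $g=1_D$ a.e. Applying this to two such balls, in both orders, shows that $D$ is unique. In the half-space case, (16) holds with equality.

Since $l_-/m=|p/m|^2+\Lambda_n(m,p)-n$, inequality (16) is exactly (7).

Similarly, (7) for $1-u$ says that $l\le l_+$, where $(m,p,l_+)$ is the point of $\mathcal K_n$ given by the indicator of the complement of $D(1-m,-p)$. Both $(m,p,l_-)$ and $(m,p,l_+)$ belong to the convex set $\mathcal K_n$, and so does the segment between them. This proves the stated equivalence. ∎

### Proof of Corollary 3

(i) The function $\lambda\mapsto e^\ell\,\mathbb E(Q-\lambda)_+-e^{-\ell}\,\mathbb E(\lambda-Q)_+$ is continuous and strictly decreasing from $+\infty$ to $-\infty$. So it has a unique zero $\lambda$. Since $e^{-\ell}\le g\le e^\ell$, we get $\mathbb E[g(G)(Q-\lambda)]\le0$. By (14), this is the claim multiplied by $u$. Equality holds for $g=e^{\ell\operatorname{sign}(Q-\lambda)}$.

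(ii) We have $qF_n'(q)=(q/2)^{n/2}e^{-q/2}/\Gamma(n/2)$. Differentiation in $q$ then shows that
$$\mathbb E\big[(n-|G|^2)1_{\{|G|^2<q\}}\big]=2qF_n'(q). \tag{17}$$
Apply (15) to the polynomial $F_n^{-1}(u)-|z|^2$. This gives $t\Delta u\ge-2I_n(u)$, with equality for the centred ball. The upper bound follows by passing to $1-u$.

(iii) By (14) and (17),
$$|t\,\partial_tu|\le\tfrac12\,\mathbb E\big||G|^2-n\big|\,\|f\|_\infty=2nF_n'(n)\|f\|_\infty .$$
Equality holds for $g(z)=\operatorname{sign}(|z|^2-n)$.

In each case, (5) realizes the extremal $g$ by a solution on $\mathbb R^n$. ∎

### Proof of Theorem 4

We may assume $0<u<1$, since otherwise $u\equiv0$ or $u\equiv1$. Let $x(\tau)$, $s\le\tau\le t$, be a geodesic from $x$ to $y$ of speed $|e|$. At each of its points, choose a frame in which $\dot x(\tau)=e$. Put $m(\tau)=u(\tau,x(\tau))$.

As $r$ increases, $w_r$ increases from $0$ to $1$, with $\partial_rw_r>0$. So the equation
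$$m(\tau)=w_{r(\tau)}(\tau,\tau e)$$
defines a smooth function $r(\tau)$. It suffices to prove $r'\ge0$.

By (14) at $(\tau,x(\tau))$, there is a function $0\le g\le1$ with $\mathbb Eg(G)=m(\tau)$ and
$$m'(\tau)=\tfrac12\Delta u+e\cdot\nabla u=\frac1{2\tau^2}\,\mathbb E\Big[g(G)\big(|\tau e+\sqrt\tau\,G|^2-\tau^2|e|^2-n\tau\big)\Big].$$
By (15), among functions $0\le g\le1$ of this mass, the right side is smallest for the indicator of $\{z:|\tau e+\sqrt\tau z|<r(\tau)\}$. By (5), that smallest value is the derivative of $\tau\mapsto w_r(\tau,\tau e)$ with $r$ held fixed at $r(\tau)$. The chain rule now gives $(\partial_rw_r)\,r'(\tau)\ge0$. ∎

### Proof of Theorem 5

The set $\mathcal K_n$ is bounded, so $f$ is regular. It is also invariant under orthogonal transformations of its middle component, so the hypothesis holds in every frame.

In Lemmas 8 and 9 take $T=t$, $K=0$, $k=1$ and
$$\sigma\equiv1,\qquad b(r)=t_0+r,\qquad a=b^2,\qquad\tau_*=t_0,\qquad\varphi(y)=y_+.$$
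Then $h(\tau,c,v)$ is the support function of $\mathcal K_n$ at $(c,\sqrt\tau\,v,\tau\alpha)$. By hypothesis,
$$W_t=(c_t,\sqrt{t_0}\,v_t,t_0\alpha)\cdot J_{t_0}f(X_t)\le h(t_0,c_t,v_t).$$
Take expectations and use both lemmas. This gives
$$\big(c,\sqrt{t_0+t}\,v,(t_0+t)\alpha\big)\cdot J_{t_0+t}P_tf(x)=W_0\le h(t_0+t,c,v).$$
Since $(c,v,\alpha)$ is arbitrary and $\mathcal K_n$ is closed and convex, the claim follows. ∎

## 5. Rigidity: proof of Theorem 2(c)

We first record a property of $w_r$. The Poisson mixture formula for the noncentral chi-square law gives $w_r(\tau,z)=\psi_{\tau,r}(|z|^2)$, where
$$\psi_{\tau,r}(y)=e^{-y/2\tau}\sum_{j\ge0}\frac{(y/2\tau)^j}{j!}\,F_{n+2j}(r^2/\tau).$$
This function is entire. The numbers $F_{n+2j}(r^2/\tau)$ strictly decrease in $j$, so $\psi_{\tau,r}'<0$ on $[0,\infty)$.

Rescale the metric so that equality occurs at $(1,x)$. Write $D=\{z:|z+\eta|<r\}$. In §2 take $T=1$, $K=0$, $\sigma\equiv1$, $\tau_*=0$, $k=1$, $\varphi(y)=y_+$ and
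$$(c,v,\alpha)=(r^2-|\eta|^2-n,\ -2\eta,\ -1).$$
Then $(c,v,\alpha)\cdot H(z)=r^2-|z+\eta|^2$. Equality in (7) means that $J_1P_1f(x)=\mathbb E[1_D(G)H(G)]$. By (13) and Lemma 9,
$$h(1,c,v)=\mathbb E[f(X_1)c_1]\le\mathbb E(c_1)_+\le h(1,c,v). \tag{18}$$
Both inequalities are therefore equalities. In particular, the supermartingale $h(1-s,c_s,v_s)$ is a martingale.

**Step 1: the curvature term in (9) vanishes.** Put $\eta_s=-v_s/2$ and $\rho_s=c_s+|\eta_s|^2+n(1-s)$. Then $\rho_0=r^2$, and (9) gives
$$d\eta_s=dB_s-\tfrac12\mathcal R_s\eta_s\,ds,\qquad d\rho_s=-\eta_s\cdot\mathcal R_s\eta_s\,ds.$$
In the variables $\eta=-v/2$ and $\rho=c+|\eta|^2+n\tau$,
$$h(\tau,c,v)=\mathbb E\big(\rho-|\eta+\sqrt\tau\,G|^2\big)_+ .$$
This is smooth where $\tau,\rho>0$. There, differentiating at fixed $c$,
$$\nabla_vh=\sqrt\tau\,\mathbb E\big[G\,1_{\{|\eta+\sqrt\tau G|^2<\rho\}}\big]=2\tau\,\psi'_{\tau,\sqrt\rho}(|\eta|^2)\,\eta .$$

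So, while $s<1$ and $\rho_s>r^2/2$, the drift (12) is a strictly negative multiple of $\eta_s\cdot\mathcal R_s\eta_s$. The drift of a martingale vanishes. Hence $\rho_s\equiv r^2$ and $\eta_s\cdot\mathcal R_s\eta_s\equiv0$ on $[0,1]$.

Since $\mathcal R_s\ge0$, it follows that $\mathcal R_s\eta_s=0$. Thus $\eta_s=\eta+B_s$ and $c_1=r^2-|\eta+B_1|^2$.

**Step 2: $M$ is Euclidean.** We have $c_1\ne0$ a.s. Equality in the first inequality of (18) then gives
$$f(X_1)=1_{\{|\eta+B_1|<r\}}\quad\text{a.s.} \tag{19}$$
Conditioning on $\mathcal F_s$ gives $u(1-s,X_s)=w_r(1-s,\eta_s)$ for $s<1$. Formulas (11) hold on $[0,1)$, because $u$ is smooth at positive times. Comparing martingale parts twice, and using continuity in $s$, we get
$$Z_s=\nabla w_r(1-s,\eta_s),\qquad\Gamma_s=\nabla^2w_r(1-s,\eta_s).$$

Take $s=1/2$ and $\psi=\psi_{1/2,r}$. The law of $X_{1/2}$ has full support and $u>0$, so $u(1/2,\cdot)$ takes values in $(0,\psi(0)]$. Hence $\phi=\frac12\psi^{-1}(u(1/2,\cdot))$ is smooth on $M$.

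On $\mathbb R^n$ we have $\frac12\psi^{-1}(w_r(1/2,z))=|z|^2/2$. The chain rule therefore gives $\nabla^2\phi=\mathrm{Id}$ at $X_{1/2}$ a.s., and so everywhere by continuity. A complete connected manifold carrying a function with Hessian $\mathrm{Id}$ is isometric to $\mathbb R^n$ [Ta].

Finally $X_1=x+B_1$, and (19) shows that $f$ is a.e. the indicator of a ball. ∎

## 6. The Hessian: proof of Theorem 7

Rescale so that $t=T=1$. Take $K=0$, $\sigma\equiv1$, $b(r)=r$ and $a(r)=r^2$. Let $R_{ikjl}$ be the curvature tensor in the frame $U_s$, with the convention $R_{ikjk}=\mathcal R_{ij}$; repeated indices are summed. For a symmetric matrix $A$ put
$$\mathcal Q(A)_{ij}=(\mathcal RA+A\mathcal R)_{ij}-2R_{ikjl}A_{kl}.$$
The operator $\mathcal Q$ is self-adjoint, and $\operatorname{tr}\mathcal Q(A)=0$.

When the Ricci tensor is parallel, the commutation formula used in [Ha] reads $\Delta\nabla^2u-\nabla^2\Delta u=\mathcal Q(\nabla^2u)$. So $\Gamma_s$ has drift $\frac12\mathcal Q(\Gamma_s)$. Replace (9) by
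$$dA=-\tfrac12\mathcal Q(A)\,ds,\qquad dv=2A\,dB-\tfrac12\mathcal Rv\,ds,\qquad dc=v\cdot dB.$$
Since $M$ is closed, $A_s$ is bounded and (10) still holds.

For smooth $f$, the process $cm+b\,v\cdot Z+a\operatorname{tr}(A\Gamma)$ is a martingale. Indeed, the two terms containing $\mathcal Q$ cancel by self-adjointness, and the remaining drift is $(1-b')\,v\cdot Z+(2b-a')\operatorname{tr}(A\Gamma)=0$. This replaces Lemma 8.

To replace Lemma 9, take finitely many initial conditions $(c^\mu,v^\mu,A^\mu)$. Put $h=\mathbb E\,\varphi(q(\sqrt\tau\,G))$, where
$$q^\mu(z)=c^\mu+v^\mu\cdot z+z\cdot A^\mu z-\tau\operatorname{tr}A^\mu.$$
As before, we may assume $\varphi$ is smooth, and $h$ solves the Kolmogorov equation of the flat system. The drift of $h$ along the process is therefore $\mathbb E[\partial_\mu\varphi(q)\,\dot q^\mu]$, with the expectation taken over $z=\sqrt\tau\,G$, where
$$\dot q^\mu(z)=-\tfrac12\big(z\cdot\mathcal Rv^\mu+z\cdot\mathcal Q(A^\mu)z\big).$$

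Let $N(z)_{kl}=R_{ikjl}z_iz_j$. This symmetric matrix is nonnegative because the sectional curvature is. It also satisfies $N(z)z=0$ and $\partial_kN_{kl}=-(\mathcal Rz)_l$. Consequently
$$\operatorname{div}(N\nabla q^\mu)=-\mathcal Rz\cdot(v^\mu+2A^\mu z)+2R_{ikjl}z_iz_jA^\mu_{kl}=2\dot q^\mu .$$
Integrate by parts against the Gaussian density. The gradient of the density is parallel to $z$, so $N$ annihilates it. The drift is therefore
$$-\tfrac12\,\mathbb E\big[\partial_{\mu\nu}\varphi(q)\;\nabla q^\mu\cdot N\nabla q^\nu\big]\le0 .$$

The argument of §3 now applies, with $(G,\,G\otimes G-\mathrm{Id})$ in place of $(G,\,|G|^2-n)$. ∎

## 7. Comparison with earlier estimates

**Theorem 2 is strictly stronger than (1), (3) and (4) together.** Let $0\le f\le1$ and $0<u<1$. By (14), the probability measure $\nu=g\gamma/u$ has mean $\sqrt t\,\nabla\log u$, and its covariance matrix has trace $\Lambda$. Isotropic Gaussians maximize entropy when this trace is fixed. Hence
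$$t|\nabla\log u|^2+\Lambda-n-n\log\frac\Lambda n\ \le\ 2\int\log\frac gu\,d\nu\ \le\ 2\log\frac1u .$$
This is (4). Applied to $e^{-\ell}f$ with $\ell=\|\log f\|_\infty$, it gives (1).

Equality would force $\nu$ to be an isotropic Gaussian and $g$ to be an indicator, which is impossible for $0<u<1$. Thus (4), for $u$ and for $1-u$, is strict at every point $(m,p,l)$ of $\mathcal K_n$ with $0<m<1$. Near each boundary point with $|p|<I(m)$, the earlier inequalities therefore allow triples that Theorem 2 excludes.

**Theorem 5 contains (2) on closed manifolds.** Let $f>0$ be smooth with $-\Delta\log f\le n/t_0$, and let $0<t_1<t_0$. At each point, $(m,p,l)=J_{t_1}f$ satisfies $n+l/m-|p/m|^2>0$.

Let $g\gamma$ be $m$ times the uniform distribution on the ball centred at $p/m$ whose covariance has this number as its trace. Then $\mathbb E[g(G)H(G)]=(m,p,l)$. By compactness, these functions $g$ are bounded uniformly over $M$. So $\varepsilon f$ satisfies the hypothesis of Theorem 5, with $t_1$ in place of $t_0$, for small $\varepsilon$.

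The Cauchy–Schwarz inequality gives $|p|^2\le m(l+nm)$ on $\mathcal K_n$. Hence $-\Delta\log u\le n/(t_1+t)$, and we let $t_1\uparrow t_0$.

**Nonzero curvature bounds.** Let $\mathrm{Ric}\ge K$, $0\le f\le1$ and $0<u<1$. Theorem 6 and the argument of §4 give, for every admissible $\sigma$, the bounds $|b(t)\nabla u|\le I(u)$ and
$$b(t)^2|\nabla\log u|^2-2a(t)\,\partial_t\log u\le n-\Lambda_n\big(u,b(t)\nabla u\big). \tag{20}$$
The choice $\sigma(s)\propto e^{-Ks/2}$ gives $b(t)^2=(e^{Kt}-1)/K$, which is the constant in [BGL, Proposition 2.1].

Without the positive term $\Lambda_n$, (20) is the Baudoin–Garofalo family of inequalities [BG]. Optimizing over that family gives the Li–Yau inequality of [BBG]; see [CW, Corollary 3.1]. So (20) strictly improves every member of the family for bounded solutions.

For $K=-\kappa<0$, the entropy argument above gives
$$|\nabla\log u|^2\le\frac{4\kappa}{1-e^{-\kappa t}}\,\|\log f\|_\infty.$$
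The arXiv version of [HQ, Theorem 4.1] states this with $\kappa/2$ in place of $\kappa$, and that constant cannot be correct. On hyperbolic space, where $\kappa=n-1$, take the harmonic function with boundary values $g(\sqrt n\,\omega_1)$, $\omega\in S^{n-1}$. At the origin, as $n\to\infty$,
$$\frac{|\nabla\log u|^2}{\kappa}\longrightarrow\left(\frac{\mathbb E[G_1g(G_1)]}{\mathbb E\,g(G_1)}\right)^2.$$
For the extremal $g$ of Corollary 3(i) with $Q=G_1$, this limit is $\lambda^2$, and $\lambda^2\sim4\ell$ as $\ell\to\infty$. The printed bound, with $t\to\infty$, would give at most $2\ell$.
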